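\documentclass[12pt]{article}
\usepackage{a4wide, amsfonts, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title{Long chains of subsemigroups by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cameron, Gadouleau, Mitchell and P\'eresse proved that the full
  transformation semigroup $T_n$ has a chain of subsemigroups of length at
  least $\ee^{-2}n^n-O(n^{n-1/3})$. We prove their theorem in a few lines, in
  the sharper form that there is a chain of length $(n-1)(n-2)^{n-1}$ for every
  $n\ge3$. We use the same transformations as they do, but need neither the
  structure theory of semigroups nor the distribution of the rank of a random
  map. A separate short argument replaces $\ee^{-2}$ by a constant greater
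  than $1/4$.
\end{abstract}

\section{The definition}

The \emph{length} $l(S)$ of a finite semigroup $S$ is the greatest $m$ for
which $S$ has non-empty subsemigroups $U_1\subset U_2\subset\cdots\subset
U_{m+1}$, all the inclusions being strict. Our subject is the length of $T_n$,
the semigroup of all $n^n$ maps from $\{1,\ldots,n\}$ to itself. Maps act on the
right, so that $gf$ means $g$ followed by $f$. We write $\im f$ for the image of
$f$, and call $|\im f|$ the \emph{rank} of $f$.

Section~\ref{section-known} recalls the known lower bound for $l(T_n)$ and how
it was obtained. The new proof, which relies on no earlier result, is in
Section~\ref{section-long}. In Section~\ref{section-longer} we improve the
constant, and Section~\ref{section-problems} contains two questions.

\section{Known results about chains}\label{section-known}

Chains in a finite group are short, because each step at least doubles the order
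of the subgroup. For the symmetric group, the exact formula of Cameron, Solomon
and Turull~\cite{cst} gives $l(S_n)<3n/2$. Semigroups can behave quite
differently. Ganyushkin and Livinsky~\cite{gl} calculated the length of the
symmetric inverse monoid, which turns out to be asymptotically half its
order~\cite[Section~7]{cgmp}. For $T_n$, the main theorem of Cameron, Gadouleau,
Mitchell and P\'eresse is as follows.

\begin{theorem}[Theorem 4.1 in \cite{cgmp}]\label{thm-cgmp}
  $$l(T_n)\ge\ee^{-2}n^n-2\ee^{-2}(1-\ee^{-1})n^{n-1/3}-o(n^{n-1/3}).$$
\end{theorem}

Their proof, the only earlier one known to us, begins by showing that length is
additive over an ideal and its Rees quotient, and hence over the principal
factors of a finite regular semigroup. In the principal factor of rank $k$, they
form a null subsemigroup from the maps which omit $n$ from the image and have
$\{n\}$ as a kernel class. This leads to the sum
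\begin{equation}\label{eq-sum}
  \sum_k\binom{n-1}{k}S(n-1,k-1)\,k!,
\end{equation}
in which $S(n-1,k-1)$ is a Stirling number of the second kind. To estimate it,
they expand known formulae for the mean and variance of the rank of a random
map, restrict $k$ to a window around the mean, and apply Chebyshev's inequality.

We keep their choice of maps, and their observation that multiplying two of
these maps lowers the rank. The simplification comes from treating all ranks at
once: the maps can then be counted by the product rule, and a chain is obtained
by adjoining them one at a time as generators.

\section{The full transformation semigroup}

\subsection{Long chains}\label{section-long}

Since $n^{n-1}=o(n^{n-1/3})$, the next result implies Theorem~\ref{thm-cgmp}.

\begin{theorem}\label{thm-main}
  For every $n\ge3$,
  $$l(T_n)\ge(n-1)(n-2)^{n-1}\ge\ee^{-2}n^n-3\ee^{-2}n^{n-1}.$$
\end{theorem}

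\begin{proof}
  Let $A$ consist of the maps $f\in T_n$ which send no point to $n$, and no
  point other than $n$ to $(n)f$. There are $n-1$ choices for $(n)f$, and then
  $n-2$ choices for the image of each other point. So $A$ has
  $m=(n-1)(n-2)^{n-1}$ elements.

  List them as $f_1,\ldots,f_m$ in order of non-decreasing rank, and let $U_i$
  be the subsemigroup generated by $f_1,\ldots,f_i$. No element of $U_i$ has $n$
  in its image; in particular, $U_m\ne T_n$. Suppose that $f_i\in U_{i-1}$ for
  some $i>1$. As $f_i$ is not among $f_1,\ldots,f_{i-1}$, we have $f_i=gf_j$
  with $g\in U_{i-1}$ and $j<i$. Now $f_j$ takes the value $(n)f_j$ only at $n$,
  and $n\notin\im g$, so
  $$\im f_i\subseteq\im f_j\setminus\{(n)f_j\}.$$
  Thus $f_i$ has smaller rank than $f_j$, contrary to the ordering. Hence every
  inclusion in $U_1\subset\cdots\subset U_m\subset T_n$ is strict, and
  $l(T_n)\ge m$.

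  Finally, $1+x\le\ee^x$ gives
  \[
    m=(n-1)(n-2)\,n^{n-2}\Bigl(1+\frac{2}{n-2}\Bigr)^{-(n-2)}
     \ge(n^2-3n)\,n^{n-2}\,\ee^{-2}.\qedhere
  \]
\end{proof}

\paragraph{Remark} The $k$th term of (\ref{eq-sum}) counts the maps of rank $k$
in $A$. So that sum is exactly $(n-1)(n-2)^{n-1}$, and the term of order
$n^{n-1/3}$ in Theorem~\ref{thm-cgmp} arises only from the way it was estimated.

\subsection{Longer chains}\label{section-longer}

The proof of Theorem~\ref{thm-cgmp} is now complete. We add that the same method
improves the constant $\ee^{-2}=0.135\ldots$, which answers the last question in
Problem~1 of~\cite{cgmp}. The extra ingredient is a linear order on the subsets
of $\{1,\ldots,n\}$. This is suggested by the triangular shape of the longest
chains in a Brandt semigroup; see~\cite{gl} and \cite[Proposition~7.1]{cgmp}.

\begin{prop}\label{prop-longer}
  $$\liminf_{n\to\infty}\frac{l(T_n)}{n^n}\ge\frac{1}{1+(\ee-1)^2}
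    =0.253\ldots.$$
\end{prop}

\begin{proof}
  Let $\sg f$ be the set of points $x$ such that $f$ takes the value $(x)f$ only
  at $x$. Give each set $X\subseteq\{1,\ldots,n\}$ the weight
  $w(X)=\sum_{x\in X}2^x$, and put
  $$B=\{f\in T_n: w(\im f)<w(\sg f)\}.$$
  List $B$ in order of non-decreasing rank and, within each rank, in order of
  non-decreasing weight of the image.

  Suppose that some $f\in B$ is a product of earlier members of the list. There
  are at least two factors; let the last two be $g$ and $h$, in that order. No
  factor has smaller rank than the product, so the ordering forces $f$, $g$ and
  $h$ to have the same rank, and gives $w(\im g)\le w(\im f)$. The inclusions
  $\im f\subseteq\im gh\subseteq\im h$ are therefore equalities. From
  $\im gh=\im h$ we get $\sg h\subseteq\im g$, and so
  $$w(\im f)=w(\im h)<w(\sg h)\le w(\im g),$$
  a contradiction. Thus the initial segments of the list generate distinct
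  subsemigroups, and $l(T_n)\ge|B|-1$.

  We estimate $|B|$ by a standard calculation with random maps. Fix $r$, let
  $n>2r$, and put $R=\{n-r+1,\ldots,n\}$. If $X,Y\subseteq R$ have sizes $a$ and
  $b$, then the number of $f\in T_n$ with $X\subseteq\sg f$ and
  $Y\cap\im f=\emptyset$ is
  $$\binom{n-b}{a}a!\,(n-a-b)^{n-a}=(\ee^{-a-b}+o(1))\,n^n.$$
  Choose $f\in T_n$ uniformly at random. By inclusion--exclusion, the joint
  distribution of the $2r$ events $x\in\sg f$ and $x\notin\im f$, for $x\in R$,
  converges as $n\to\infty$ to that of independent events, each of probability
  $p=\ee^{-1}$.

  For $0\le j<r$, consider the event that $n-j$ lies in $\sg f\setminus\im f$,
  while each of the $j$ larger points lies in both or neither of $\sg f$ and
  $\im f$. Its probability tends to $p^2(2p(1-p))^j$. These $r$ events are
  disjoint, and each implies that $f\in B$. Since $r$ is arbitrary,
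  \[
    \liminf_{n\to\infty}\frac{|B|}{n^n}\ge\sum_{j\ge0}p^2\bigl(2p(1-p)\bigr)^j
    =\frac{p^2}{p^2+(1-p)^2}=\frac{1}{1+(\ee-1)^2}.\qedhere
  \]
\end{proof}

\section{Open problems}\label{section-problems}

\paragraph{Problem 1} The convergence of $l(T_n)/n^n$, which is also asked about
in Problem~1 of~\cite{cgmp}, is not settled here. Is the constant in
Proposition~\ref{prop-longer} the limit of this sequence?

\paragraph{Problem 2} Is there a direct count, like that in
Theorem~\ref{thm-main}, which shows that $l(T_n)\ge n^n/4$ for every $n\ge2$?

\end{document}
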